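\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Centroids and hyperplane projections]{Centroids and hyperplane projections:\\ a proof by thin layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Myroshnychenko, Tatarko, and Yaskin found the sharp bound, in terms of width, for the distance from the centroid of a hyperplane projection of a convex body to the projected centroid of the body. We give a short proof of their theorem, including all cases of equality. The proof cuts a function of two variables into thin layers and applies a one-dimensional inequality to each. The only geometric result it quotes is the Brunn--Minkowski theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$ we write $|K|$ for its volume, $c(K)=|K|^{-1}\int_K x\,dx$ for its centroid, and $w_K(u)$ for its width in the direction of a unit vector $u$. The orthogonal projection $P_H$ onto a hyperplane $H$ need not send $c(K)$ to $c(P_HK)$. Myroshnychenko, Tatarko, and Yaskin \cite{MTY} determined the best constant in the estimate
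$$|P_Hc(K)-c(P_HK)|\le D_n\,w_K(u),$$
where $u$ is the direction of the vector on the left, and described the extremal bodies.

Their proof symmetrizes the body twice and obtains a maximizer from the Blaschke selection theorem. It then finds the shape of the maximizer by an infinite sequence of simultaneous bisections, and finally undoes both symmetrizations. The inequality is also a limiting case of a recent theorem of Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY} on the centroid of the boundary. There the passage to one dimension is supplied by the localization lemma of Kannan, Lov\'asz, and Simonovits \cite{KLS}. That paper does not treat the equality cases, and it refers to \cite{MTY} for the behavior of $D_n$.

We prove the inequality directly for an arbitrary body. We need neither a selection theorem nor the localization lemma, and there is no symmetrization to undo. Both centroids can be read from a single function $F(s,z)$, which we cut into $N$ layers. At any given point, all the layers but one are either full or empty. Hence, up to a total error $O(1/N)$, every layer is independent of $z$ on its support, and for such functions the problem is one-dimensional. In the case of equality one cut is enough.

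Several ingredients are borrowed. Cutting while preserving a linear constraint is the principle behind localization \cite{LS}, \cite{KLS}. The particular cut in Step 3 is the one applied by Fradelizi and Gu\'edon \cite{FG} to densities on a segment. Our contribution is to apply it to $F$, with a constraint on $F(\cdot,0)$ only, and to sum over the layers in Step 4. The function $F$ carries the same information as the symmetrized body of \cite{MTY}. From that paper we also take the comparisons with linear and exponential functions, the idea that the pieces of an extremizer must have full width, and the closing use of equality in the Brunn--Minkowski theorem. The sign-change rules in Step 2 are classical; see \cite{KN}.

\section{Main results}

If $P\ge0$ is a function of $s$, or of $(s,z)$, with positive integral, we put
$$b(P)=\frac{\int sP}{\int P}$$
and call this number the barycenter of $P$. For functions on $(0,1)$ we also put $\delta(P)=b(sP)-b(P)$. Throughout, $k=n-2$ and
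$$d_n=\max\{\delta(\ell^k):\ \ell \text{ is affine and positive on } (0,1)\}.$$
The maximum exists, because we may normalize $\ell(0)+\ell(1)=1$. A number $t>0$ is called \emph{optimal} if the maximum is attained at $\ell(s)=1-s+ts$.

\begin{theorem}[\cite{MTY}]
For $n\ge3$, let $D_n$ be the best constant in the inequality
\begin{equation}\label{main}
|P_Hc(K)-c(P_HK)|\le D_n\,w_K(u),\qquad u=\frac{P_Hc(K)-c(P_HK)}{|P_Hc(K)-c(P_HK)|},
\end{equation}
taken over all convex bodies $K$ and hyperplanes $H$ in $\R^n$ for which $u$ is defined. Then $D_n=d_n$, and the following statements hold.
\begin{enumerate}
\item[(i)] The sequence $D_n$ starts at $D_3=1-\sqrt{2/3}$, increases strictly, and tends to $D=\sup_{c\in\R}\delta(e^{cs})\approx0.2016$.

\item[(ii)] Let $\theta$ be a unit normal to $H$, and let $u\perp\theta$ be a unit vector. Equality holds in \eqref{main} with this $u$ if and only if $K$ is a translate of the convex hull of
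$$L_0,\qquad L_1=tL_0+\lambda u+\mu\theta,\qquad L_2=tL_0+\lambda u+\nu\theta.$$
Here $t$ is optimal, $\lambda>0$, $\mu\ne\nu$, and $L_0$ is a convex body with centroid $0$ in an $(n-2)$-dimensional subspace $U\subset u^\perp$ not containing $\theta$.
\end{enumerate}
\end{theorem}

In the arXiv version of \cite{MTY}, the number $t_{max}$ is defined as the slope $t-1$, so the dilation factor there should be read as $1+t_{max}$. The sign of $\lambda$ only fixes the orientation of $u$.

We use the Brunn--Minkowski theorem in the following form \cite[Theorem 7.1.1]{Sch}. If $X,Y\subset\R^k$ are non-empty compact convex sets and $0<\eta<1$, then
$$|(1-\eta)X+\eta Y|^{1/k}\ge(1-\eta)|X|^{1/k}+\eta|Y|^{1/k}.$$
When $|X|,|Y|>0$, equality forces $Y$ to be a translate of a positive multiple of $X$.

\begin{proof}
Steps 1--4 give $D_n=d_n$, Step 5 gives (i), and Step 6 gives (ii).

\medskip
{\it Step 1 - Passing to a function of two variables.}
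Call a bounded function $F\ge0$ on the half-plane $\{(s,z):z\ge0\}$ a \emph{profile} if
\begin{itemize}
\item $\{F>0\}$ is a bounded convex set of positive area, and $F^{1/k}$ is concave on it;
\item $F(s,z)\le F(s,0)$ for all $s$ and $z$.
\end{itemize}
The \emph{base} of $F$ is the function $A(s)=F(s,0)$. The interval $\{A>0\}$ is the projection of $\{F>0\}$ onto the $s$-axis, and we denote its length by $w(F)$. We will show that every profile satisfies
\begin{equation}\label{profile}
b(F)-b(A)\le d_n\,w(F).
\end{equation}

This implies $D_n\le d_n$. Indeed, choose orthogonal coordinates $(s,y,z)\in\R\times\R^k\times\R$ with $H=\{z=0\}$ and $u=(1,0,0)$. Let $M=P_HK$ and $M_s=\{y:(s,y)\in M\}$. Let $g(s,y)$ be the length of the chord of $K$ over $(s,y)\in M$, which is a concave function. By the Brunn--Minkowski inequality,
\begin{equation}\label{F}
F(s,z)=|\{y\in M_s:\ g(s,y)\ge z\}|
\end{equation}
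is a profile. It satisfies $A(s)=|M_s|$ and $\int_0^\infty F(s,z)\,dz=\int_{M_s}g\,dy$. Therefore
$$b(F)=\langle P_Hc(K),u\rangle,\qquad b(A)=\langle c(P_HK),u\rangle,\qquad w(F)=w_K(u).$$

\medskip
{\it Step 2 - Solving the one-dimensional problem.}
Let $P$ and $Q$ be positive, continuous, integrable functions on $(0,1)$. We need two rules.
\begin{enumerate}
\item[(a)] If $Q/P$ is non-increasing, then $b(Q)\le b(P)$, with equality only if $Q/P$ is constant.
\item[(b)] If $P$ and $Q$ have the same integral and barycenter, and $\{P>Q\}$ is an interval, then $\delta(P)\le\delta(Q)$, with equality only if $P=Q$.
\end{enumerate}
For (a), put $m=b(P)$ and $q=Q/P$. For (b), let $\alpha,\beta$ be the endpoints of the interval (if it is empty, then $P=Q$). The rules follow from
\begin{align*}
\int(s-m)Q&=\int(s-m)\bigl(q(s)-q(m)\bigr)P\le0,\\
\int s^2(Q-P)&=\int(s-\alpha)(s-\beta)(Q-P)\ge0,
\end{align*}
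since in each line the second integrand has constant sign.

Now let $f$ and $h$ be positive concave functions on $(0,1)$, and put $A=f^k$, $m=b(A)$. The ratios $f/s$, $(1-s)/f$, and $h/s$ are non-increasing. Thus (a) gives the familiar bounds
\begin{equation}\label{range}
\frac1n=b\bigl((1-s)^k\bigr)\le m\le b(s^k)=1-\frac1n.
\end{equation}
The same monotonicity gives $f(s)\le\max\{\frac sm,\frac{1-s}{1-m}\}f(m)$, so
\begin{equation}\label{sup}
A\le n^kA(m).
\end{equation}
By \eqref{range} and continuity, there is an affine $\ell>0$ on $(0,1)$ such that $\ell^k$ has the same integral and barycenter as $A$. The set $\{f>\ell\}$ is an interval. Applying (a) and then (b), we obtain
\begin{equation}\label{oneD}
b(hA)-b(A)\le\delta(A)\le\delta(\ell^k)\le d_n.
\end{equation}
The first inequality is strict unless $h/s$ is constant, and the second is strict unless $f=\ell$.

\medskip
{\it Step 3 - Cutting a profile in two.}
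Let $F$ be a profile with base $A$, let $m=b(A)$, and let $0<\varepsilon<A(m)$. For $a\in\R$, put
$$p(s)=\varepsilon\bigl(1+a(s-m)\bigr)_+^k,\qquad F^-=\min\{F,p\},\qquad F^+=(F-p)_+,$$
where $x_+=\max\{x,0\}$. Then $F=F^-+F^+$. We claim that \emph{$F^-$ and $F^+$ are profiles, and that for a suitable $a$ both of their bases have barycenter $m$.}

The inequalities $F^\pm(s,z)\le F^\pm(s,0)$ are inherited from $F$. The sets $\{F^->0\}$ and $\{F^+>0\}$ are the parts of $\{F>0\}$ where the concave functions $1+a(s-m)$ and $F^{1/k}-p^{1/k}$, respectively, are positive. Both functions are positive at $(m,0)$, so both sets are convex and have positive area. On the first set, $(F^-)^{1/k}$ is a minimum of two concave functions. On the second, for $r\ge0$,
$$r\le(F^+)^{1/k}\iff\bigl\|(r,p^{1/k})\bigr\|_k\le F^{1/k},$$
where $\|\cdot\|_k$ is the usual $k$-norm on $\R^2$. This norm is a convex function of $(r,s)$, because $p^{1/k}$ is non-negative and convex. So the condition defines a convex set, and $(F^+)^{1/k}$ is concave.

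Finally, the integral $\int(s-m)\min\{A,p\}\,ds$ is continuous in $a$. It tends to $\int_{s>m}(s-m)A>0$ as $a\to+\infty$, and to $\int_{s<m}(s-m)A<0$ as $a\to-\infty$. Choose $a$ for which it vanishes. Then the base of $F^-$ has barycenter $m$, and by subtraction so does the base of $F^+$.

\medskip
{\it Step 4 - Summing over thin layers.}
Let $\varepsilon=A(m)/N$, where $N\ge2$ is an integer. Apply Step 3 with this $\varepsilon$ to $F$, then to $F^+$, and so on, $N-1$ times in all. Denote the cutting functions by $p_1,\dots,p_{N-1}$, the pieces cut off by $F_1,\dots,F_{N-1}$, and the last remainder by $F_N$. Each cut lowers the value at $(m,0)$ by $\varepsilon$. Thus $F=F_1+\dots+F_N$, where the $F_i$ are profiles whose bases satisfy $b(A_i)=m$ and $A_i(m)=\varepsilon$.

Fill up each layer to the level of its base, that is, put
$$G_i(s,z)=A_i(s)\mathbf 1_{\{F_i>0\}}(s,z),\qquad G=G_1+\dots+G_N.$$
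Then $\int G_i\,dz=h_iA_i$, where $h_i(s)$ is the length of the vertical chord of the convex set $\{F_i>0\}$, and hence is concave. Rescaling the interval $\{A_i>0\}$ to $(0,1)$, we get from \eqref{oneD} that $b(G_i)\le m+d_nw(F_i)$. Since $b(G)$ is a weighted mean of the $b(G_i)$,
\begin{equation}\label{G}
b(G)\le m+d_n\,w(F).
\end{equation}

At any point, the filling changes at most one layer. Indeed, suppose $F(s,z)>0$, and let $j$ be the largest index with $F_j(s,z)>0$. For $i>j$, both $F_i$ and $G_i$ vanish at $(s,z)$. For $i<j$, the $i$-th cut left a positive remainder at $(s,z)$, so
$$F_i(s,z)=p_i(s)\ge A_i(s)\ge F_i(s,z),$$
and again $F_i=G_i$ there. By \eqref{sup}, $A_j\le n^k\varepsilon$. Consequently,
$$0\le G-F\le\frac{n^kA(m)}{N}\,\mathbf 1_{\{F>0\}}.$$
Letting $N\to\infty$ in \eqref{G} proves \eqref{profile}.

For the reverse inequality $D_n\ge d_n$, take the body
$$K=\{(s,y,z):\ 0\le s\le1,\ |y|\le\ell(s),\ 0\le z\le s\}.$$
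It has width $1$ in the direction $u=(1,0,0)$, and $P_Hc(K)-c(P_HK)=\delta(\ell^k)u$.

\medskip
{\it Step 5 - Evaluating the constants.}
Let $n=3$, and normalize $\int_0^1\ell=1$. Since $s(1-s)$ is symmetric about $1/2$, we have $\int_0^1s(1-s)\ell=1/6$. Hence, with $m=b(\ell)$,
$$\delta(\ell)=1-m-\frac1{6m}\le1-\sqrt{\frac23}.$$
Equality holds at $m=1/\sqrt6$, that is, for $t=(\sqrt6-1)/5$. This gives $d_3$.

Now let $n\ge3$, and let $\ell$ attain $d_n$. The function $f=\ell^{k/(k+1)}$ is concave, so \eqref{oneD} in dimension $n+1$ gives $d_n=\delta(f^{k+1})\le d_{n+1}$. In particular, $d_n\ge d_3>1/6$. On the other hand, none of the numbers
$$\delta(1)=\frac16,\qquad\delta(s^k)=\frac1{n(n+1)},\qquad\delta\bigl((1-s)^k\bigr)=\frac{n-1}{n(n+1)}$$
exceeds $1/6$. So $\ell$ is a multiple of $1-s+ts$ with $t>0$ and $t\ne1$. Then $f$ is not affine, and therefore $d_n<d_{n+1}$.

Since $b(e^{cs})$ takes every value in $(0,1)$, some function $Ce^{cs}$ has the same integral and barycenter as $\ell^k$. The set $\{\ell>C^{1/k}e^{cs/k}\}$ is an interval, so (b) gives $d_n\le D$. Conversely, for fixed $c$ and $k>|c|$ we have $d_n\ge\delta\bigl((1+cs/k)^k\bigr)$, which tends to $\delta(e^{cs})$. Thus $d_n\to D$. The decimal value of $D$ is checked in Section \ref{sec:zeros}.

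\medskip
{\it Step 6 - Identifying the cases of equality.}
Suppose that $K$ gives equality in \eqref{main}. After a translation and a dilation, $s$ ranges over $[0,1]$ on $K$. The profile \eqref{F} then satisfies $b(F)=m+d_n$, where $m=b(A)$. The function $f(s)=|M_s|^{1/k}$ is concave and continuous on $[0,1]$.

First, $f$ is affine. Otherwise we could apply Step 3 with an $\varepsilon$ such that
$$(1-m)f(0)+mf(1)<\varepsilon^{1/k}<f(m).$$
The affine function $\varepsilon^{1/k}(1+a(s-m))$ would then exceed $f$ near $0$ or near $1$, so that $w(F^+)<1$. By \eqref{profile}, $b(F^+)<m+d_n$ and $b(F^-)\le m+d_n$. This contradicts $b(F)=m+d_n$.

Next we determine $g$. For $0<s<1$, its mean value over $M_s$ is
$$h(s)=\frac1{A(s)}\int_0^\infty F(s,z)\,dz=\int_0^1|\{z:F(s,z)>\tau A(s)\}|\,d\tau.$$
Because $f$ is affine, each set $\{F^{1/k}>\tau^{1/k}f\}$, $0<\tau<1$, is convex. It also contains $(0,1)\times\{0\}$. Hence $h$ is concave. Since $b(hA)=b(F)$, equality holds throughout \eqref{oneD}. Together with Step 5, this gives
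$$h(s)=\gamma s,\qquad f(s)=f(0)(1-s+ts),$$
where $\gamma>0$, $f(0)>0$, and $t$ is optimal. Take $(s,y)\in M$ with $s>0$, and let $0<\eta<1$. By concavity, $g\ge\eta g(s,y)$ on the subset $(1-\eta)M_0+\eta y$ of $M_{\eta s}$. Therefore
$$\gamma\eta s\,A(\eta s)\ge\eta\,g(s,y)(1-\eta)^kA(0).$$
Dividing by $\eta$ and letting $\eta\to0$, we get $g(s,y)\le\gamma s$. But $\gamma s$ is the mean of $g$ over $M_s$, so $g=\gamma s$ in the interior of $M$.

The body $K$ lies between the graph of a convex function $\varphi$ and the graph of the concave function $\varphi+g$. It follows that $\varphi$ is affine in the interior of $M$. Translating $K$ orthogonally to $u$, we may assume that $\varphi$ is linear there and that $c(M_0)=0$. Since $M_s\supset(1-s)M_0+sM_1$ and $f$ is affine, the Brunn--Minkowski theorem shows that this inclusion is an equality and that $M_1=tM_0+v$ for some $v\in\R^k$. Thus $K$ is given by
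\begin{equation}\label{body}
0\le s\le1,\qquad y\in(1-s+ts)M_0+sv,\qquad 0\le z-\varphi(s,y)\le\gamma s.
\end{equation}

Conversely, consider any body \eqref{body} with $t$ optimal, $c(M_0)=0$, $\varphi$ linear, and $\gamma>0$. Its slice $M_s$ has centroid $sv$, and $g$ is constant on that slice. Hence
$$P_Hc(K)-c(P_HK)=d_n\,(1,v,0).$$
So equality holds in \eqref{main} with $u=(1,0,0)$ exactly when $v=0$.

For $v=0$, put $\theta=(0,0,1)$, $L_0=\{(0,y,\varphi(0,y)):y\in M_0\}$, $\mu=\varphi(1,0)$, and $\nu=\mu+\gamma$. The section of \eqref{body} at level $s$ is
$$(1-s+ts)L_0+su+s[\mu,\nu]\theta,$$
which is also the section of the convex hull in (ii) with $\lambda=1$. Every such hull arises in this way, because the subspaces $U$ in (ii) are precisely the graphs of the linear functions $\varphi(0,\cdot)$. Dilations give all $\lambda>0$.
\end{proof}

\section{The optimal factor and the digits of the limit}\label{sec:zeros}

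In \cite{MTY} the value of $D$ is found numerically, and the uniqueness of the optimal $t$ is not discussed. A count of zeros certifies the former and proves the latter. For a function $P$ on $(0,1)$ and a number $d$, write $I_j=\int_0^1s^jP$ and
$$E=dI_0I_1-I_0I_2+I_1^2=I_0I_1\bigl(d-\delta(P)\bigr).$$

First take $P=(1-s+ts)^k$ and $d=d_n$. Then $E$ is a non-zero polynomial in $t$, and every optimal $t$ is a multiple root. The expression $(t-1)^{j+1}I_j=\int_1^t(x-1)^jx^k\,dx$ is a linear combination of $1,t^{k+1},\dots,t^{k+j+1}$. So $(t-1)^4E$ involves only the eight exponents
$$0,\quad 1,\quad k+1,\quad k+2,\quad k+3,\quad 2k+2,\quad 2k+3,\quad 2k+4.$$
By Descartes' rule of signs it has at most seven positive roots, counted with multiplicity. Hence $E$ has at most three, and there is exactly one optimal $t$.

Now take $P=e^{cs}$ and any $d$. In the same way, $c^4E=q_0(c)+q_1(c)e^c+q_2(c)e^{2c}$, where the polynomials $q_0,q_1,q_2$ have degrees at most $1,2,2$. By Rolle's theorem, a non-zero function of this form has at most seven real zeros, counted with multiplicity. The function $\psi(c)=\delta(e^{cs})$ is positive and tends to $0$ as $c\to\pm\infty$. By the count above it takes no value more than three times, so it has only one local maximum. Explicitly,
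$$\psi(c)=1-m+\frac{1-2m}{cm},\qquad m=\frac{e^c}{e^c-1}-\frac1c.$$
To seven decimal places, its values at $c=-2.36,\,-2.35,\,-2.34$ are $0.2016190$, $0.2016192$, $0.2016182$. The maximum is therefore attained within $0.01$ of $-2.35$. Finally, $\psi''$ is the difference of the third central moments of two probability distributions on $[0,1]$, so $|\psi''|\le1/2$. Taylor's formula at the point of maximum gives $0.20161<D<0.20165$.

\begin{thebibliography}{MRTY}

\bibitem[FG]{FG} M.~Fradelizi and O.~Gu\'edon, \emph{The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem}, Discrete Comput. Geom. \textbf{31} (2004), 327--335.

\bibitem[KLS]{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995), 541--559.

\bibitem[KN]{KN} S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

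\bibitem[LS]{LS} L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem[MRTY]{MRTY} S.~Myroshnychenko, D.~Ryabogin, K.~Tatarko, and V.~Yaskin, \emph{The sharp bound on the distance between the centers of mass of a convex body and its boundary}, arXiv:2611.11635 (2026).

\bibitem[MTY]{MTY} S.~Myroshnychenko, K.~Tatarko, and V.~Yaskin, \emph{How far apart can the projection of the centroid of a convex body and the centroid of its projection be?}, Math. Ann. (2024); arXiv:2212.14456.

\bibitem[Sch]{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
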